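\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\rec}{rec}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}

\newtheorem{lm}{Lemma}[section]
\newtheorem{Th}[lm]{Theorem}
\newtheorem{Prop}[lm]{Proposition}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Def}[lm]{Definition}
\newtheorem{Rk}[lm]{Remark}
\newtheorem{Qu}[lm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Locally linearizable subgroups of Cremona groups]{Everywhere locally linearizable subgroups\\ of arbitrary order in Cremona groups}
\author{Claude}
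\date{Autonomous unpublished manuscript}

\begin{abstract}
Kunyavski\u\i\ showed that the local-global principle for linearizability fails for involutions in $\Cr_n(k)$, $n\ge3$, over global fields of characteristic different from 2. We show that it fails in the same dimensions for elements of every order $m\ge 3$, over any number field containing $\zeta_m+\zeta_m^{-1}$ but not $\zeta_m$. We also show that over every global field it fails for every nontrivial finite group as soon as $n$ exceeds an explicit bound, and for involutions as soon as $n\ge3$. In each case there are infinitely many conjugacy classes of counter-examples. For odd $m$ the obstruction is a part of the holomorphic Lefschetz sum, which yields a $2$-torsion class that is lost on adjoining $\zeta_m$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns finite subgroups of the Cremona group $\Cr_n(k)$ of birational self-maps of $\PP^n_k$, where $k$ is a global field. A faithful action of a finite group $G$ on an $n$-dimensional $k$-rational variety $X$ determines a subgroup of $\Cr_n(k)$ up to conjugacy. We apply the following terms both to the subgroup and to $X$.

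\begin{Def}
A finite subgroup $G\subset\Cr_n(k)$ is \emph{projectively $k$-linearizable} if some conjugate of it lies in $\PGL_{n+1}(k)$. It is \emph{$k$-linearizable} if this conjugate can be chosen to lift isomorphically to $\GL_{n+1}(k)$. Two subgroups of Cremona groups are \emph{stably conjugate} if they become conjugate after adjoining variables on which they act trivially. A subgroup is \emph{stably projectively $k$-linearizable} if it is stably conjugate to a projectively $k$-linearizable one.
\end{Def}

The following problem was posed by Kunyavski\u\i\ \cite{Ku3}.

\begin{Qu}\label{q:main}
Let $k$ be a global field. If a finite subgroup of $\Cr_n(k)$ is (projectively) linearizable over every completion $k_v$, must it be so over $k$?
\end{Qu}

The main theorem of \cite{Ku3} provides, for $n\ge3$ and $\operatorname{char}k\ne2$, a subgroup of order $2$ that is linearizable over all the $k_v$ and is not even stably projectively linearizable over $k$. It comes from inversion on a three-dimensional torus, and the obstruction lies in the geometric Picard module. Elements of odd order are listed in \cite[Section~6]{Ku3} as an entirely open case.

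Our first result treats all orders, with no loss in dimension.

\begin{ThA}[cf.\ Theorem \ref{th:cyclic}]
Let $m\ge3$, let $\zeta$ be a primitive $m$th root of unity, and let $k$ be a number field containing $\zeta+\zeta^{-1}$ but not $\zeta$. For every $n\ge3$ the group $\Cr_n(k)$ contains infinitely many pairwise non-conjugate cyclic subgroups $G$ of order $m$ such that

$\bullet$ $G$ is $k_v$-linearizable for every place $v$;

$\bullet$ $G$ is not projectively $k$-linearizable.

\noindent If $m$ is odd, the same holds for $n=2$.
\end{ThA}

One can take $k=\QQ(\cos(2\pi/m))$, and in particular $k=\QQ$ for $m=3,4,6$. An example of order $3$ in $\Cr_3(\QQ)$ is the automorphism $(x_1,x_2)\mapsto(x_2,-x_1-x_2)$ of the quadric
\begin{equation}\label{eq:example}
x_1^2+x_1x_2+x_2^2=y_1^2-5y_2^2-91y_3^2
\end{equation}
in $\PP^4_\QQ$. Since $\Cr_1(k)=\PGL_2(k)$, the range of $n$ is optimal for odd $m$.

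Our second result has no hypothesis on the field or on the group.

\begin{ThB}[cf.\ Theorem \ref{th:all}]
Let $k$ be any global field, $G$ any nontrivial finite group, and $p$ the least prime divisor of $|G|$. Suppose that $n\ge|G|+p^2+p-1$, or that $|G|=2$ and $n\ge3$. Then $\Cr_n(k)$ contains infinitely many subgroups isomorphic to $G$, no two of them stably conjugate, each of which is

$\bullet$ $k_v$-linearizable for every place $v$;

$\bullet$ not stably projectively $k$-linearizable.
\end{ThB}

The most delicate case is that of odd $m$ in Theorem A. Our examples in this case become linearizable in $\Cr_{n+1}(k)$. Hence they are invisible to the Picard module and to every other stable invariant, and the dimension cannot be raised by taking products with $\PP^1$.

Two ingredients deal with this. The first is a variant, for fields lacking roots of unity, of the invariants of Kontsevich, Pestun and Tschinkel \cite{KPT}; see also \cite{HKT}, \cite{KT}. In their theory a fixed component with normal eigenvalues $\zeta,\zeta^{-1}$ contributes nothing, because a blowup can create such a component. Over our field $k$ the blowups in question create these components in pairs, and a class of order two survives (Theorem \ref{th:crit}). The second ingredient, used for $n\ge4$, is a rational quadric bundle whose fixed locus contains a conic bundle over a variety of general type. This conic bundle has a section over $k_v$ whenever $\zeta\notin k_v$, but has no section over $k(\zeta)$.

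Theorem B is proved by twisting, in the spirit of Duncan and Reichstein \cite{DR}. Twisting reduces it to the failure of the Hasse principle for a multinorm equation studied in \cite{CT} and \cite{BLP}. The use of extensions with cyclic decomposition groups is taken from \cite{Ku2}, \cite{Ku3}. For $|G|=2$ we use Kunyavski\u\i's own torus; what we add there is characteristic $2$ and the infinitude of stable conjugacy classes.

\begin{Rk}
Section \ref{sec:roots} contains a weaker substitute for Theorem A when $\zeta\in k$. The cases that remain open are described in Section \ref{sec:concl}.
\end{Rk}

\section{Preliminaries}\label{sec:prelim}

We collect the standard facts used below. The group $G$ is finite. A $G$-variety is a geometrically integral quasi-projective variety with a regular action of $G$, and $\sim_G$ denotes equivariant birational equivalence. Factors written as $\PP^r$ or $\Aff^r$ carry the trivial action unless we say otherwise.

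$\bullet$ \emph{The no-name lemma.} Let $V$ be a linear representation of $G$ of dimension $r$. By Hilbert's Theorem 90, an equivariant vector bundle over a faithful $G$-variety has an invariant basis at the generic point. Therefore
\begin{align}
Y\times\PP(V)&\sim_G Y\times\PP^{r-1}&&\text{if $G$ acts faithfully on $Y$},\label{eq:nn1}\\
\PP(V)\times\PP^1&\sim_G V&&\text{if $G$ acts faithfully on $\PP(V)$}.\label{eq:nn2}
\end{align}
A faithful representation $V$ is linearizable, being open in $\PP(V\oplus k)$.

$\bullet$ \emph{Nishimura's lemma.} If a variety with a smooth rational point admits a rational map to a proper variety, then the latter has a rational point.

$\bullet$ \emph{Twisting} (see \cite{DR}). Let $X$ be a $G$-variety over $k$, let $F\supset k$ be a field, and let $\varphi$ be a continuous homomorphism from the absolute Galois group of $F$ to $G$. Descent gives an $F$-form ${}_\varphi X$ of $X$. This construction respects products and equivariant birational maps. Thus, if $X$ is stably projectively $k$-linearizable, then ${}_\varphi X$ is stably birational to a Severi--Brauer variety. If in addition ${}_\varphi X$ has a smooth $F$-point, then it is stably $F$-rational.

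$\bullet$ \emph{Quadrics.} Let $Q$ be a smooth projective quadric over a field $F$ of characteristic different from $2$. The kernel of $\Br F\to\Br F(Q)$ is generated by the class of $Q$ if $Q$ is a conic, and is trivial if $\dim Q\ge3$.

$\bullet$ \emph{Tori.} A torus $S$ is stably rational if and only if there is an exact sequence $1\to P_1\to P_2\to S\to1$ with $P_1,P_2$ quasi-trivial tori \cite{CTS}, \cite{Vo}. In that case $H^1(k,S)$ embeds into $H^2(k,P_1)$, which is a sum of Brauer groups of finite extensions of $k$. So for $S$ stably rational over a global field, the map $H^1(k,S)\to\prod_vH^1(k_v,S)$ is injective.

$\bullet$ \emph{Cyclic decomposition groups.} Over a global field $k$, every finite abelian group is the Galois group of an extension all of whose decomposition groups are cyclic; see \cite[Theorem~2.5]{Ku2}. This property passes to subextensions. Using $(\ZZ/p)^r$ with $r$ large, one constructs inductively an infinite sequence of pairwise linearly disjoint extensions with group $(\ZZ/p)^2$ and cyclic decomposition groups.

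$\bullet$ \emph{Weak factorization} \cite{AKMW}, \cite{AT}. Let $k$ be any field of characteristic zero. An equivariant birational map of smooth projective $G$-varieties over $k$ is a composition of blowups and blowdowns of smooth projective $G$-varieties, with smooth $G$-stable centres defined over $k$.

\section{Proofs of main results}\label{sec:proof}

\begin{Def}
Let $k$ be a global field. A finite subgroup of $\Cr_n(k)$ is a \emph{counter-example} if it is $k_v$-linearizable for all $v$ but not projectively $k$-linearizable. It is a \emph{stable counter-example} if, moreover, it is not stably projectively $k$-linearizable.
\end{Def}

We first describe the obstruction for odd orders. Let $G=\langle g\rangle$ be cyclic of odd order $m\ge3$, and let $\zeta$ be a primitive $m$th root of unity. Let $k$ be a field of characteristic zero containing $\zeta+\zeta^{-1}$, and put $K=k(\zeta)$ and $e=[K:k]\in\{1,2\}$. For nonzero $i,j\in\ZZ/m$ set
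$$
\lambda(i,j)=\frac1{(1-\zeta^i)(1-\zeta^j)},\qquad
\Lambda=\sum_{i\in(\ZZ/m)^*}\ZZ\,\lambda(i,-i)\subset\QQ(\zeta).
$$

Let $n\ge2$. A finitely generated extension $\Phi/k$ of transcendence degree $n-1$ will be called \emph{admissible} if it is not of the form $\Phi'(t_1,t_2)$ with $k\subset\Phi'$ and $t_1,t_2$ algebraically independent over $\Phi'$. Fix such a field $\Phi$.

Let $X$ be a smooth projective faithful $G$-variety of dimension $n$ over $k$. The fixed locus $X_K^G$ is smooth. Let $\Sigma$ be a connected component of this $K$-scheme, of codimension $c$ in $X_K$. The element $g$ acts on its normal bundle with eigenvalues $\zeta^{i_1},\dots,\zeta^{i_c}$, and we call the nonzero residues $i_1,\dots,i_c$ the \emph{weights} of $\Sigma$. We say that $\Sigma$ is \emph{marked} if
$$
K(\Sigma)(t_1,\dots,t_{c-1})\cong\Phi\quad\text{as $k$-algebras}.
$$
By admissibility, a marked component has $c\le2$. Put $w(\Sigma)=\lambda(i,j)$ if $c=2$ and the weights are $i,j$. Put $w(\Sigma)=\lambda(i,i)$ if $c=1$ and the weight is $i$. Define
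$$
I_\Phi(X)=\sum_{\Sigma\text{ marked}}w(\Sigma)\ \in\ \QQ(\zeta)/e\Lambda .
$$

\begin{Th}\label{th:crit}
With this notation, the following statements hold.
\begin{enumerate}
\item[(i)] $I_\Phi(X)$ is invariant under $G$-birational equivalence over $k$.
\item[(ii)] Suppose that $\Phi$ is not purely transcendental over an extension of $K$ of odd degree; this is automatic for $n\ge3$. If $X$ is projectively $k$-linearizable, then $I_\Phi(X)=0$.
\item[(iii)] $\lambda(1,-1)\notin2\Lambda$.
\end{enumerate}
\end{Th}

\begin{Rk}
Sorting the fixed components by the birational type of $\Sigma\times\PP^{c-1}$ is an idea of \cite{KPT}, and for $e=1$ the class $I_\Phi$ is a specialization of the refined invariant defined there; see \cite[Section~5]{HKT}. The function $\lambda$ is the local term of the holomorphic Lefschetz formula on a surface. Theorem A depends on the factor $e=2$.
\end{Rk}

The proof of Theorem \ref{th:crit} is given in Section \ref{sec:crit}.

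\medskip

Next we prepare the local linearizations. From here to the end of the proof of Theorem \ref{th:cyclic}, $G=\langle g\rangle$ has order $m\ge3$, of either parity, and $k$ is a field of characteristic not dividing $2m$ that contains $\zeta+\zeta^{-1}$ but not $\zeta$. Write $K=k(\zeta)=k(\sqrt a)$. Let $V$ be the two-dimensional $k$-space $K$, with $g$ acting as multiplication by $\zeta$. Let $N$ be the norm form on $V$, and $T$ the torus $N(x)=1$. As $N(\zeta)=1$, we regard $G$ as a subgroup of $T(k)$.

\begin{lm}\label{lem:quadric}
Let $F\supset k$ be a field, $R$ an $F$-rational variety, and $q$ a nondegenerate quadratic form of rank $r\ge2$ over $F(R)$. Let $X\to R$ be a $G$-variety over $F$ whose generic fibre is the projective quadric $N(x)=q(y)$, where $G$ acts on $x\in V$ and fixes $y$ and $R$. If $a$ is a square in $F$, or if $q$ is isotropic, then $X$ is $F$-linearizable.
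\end{lm}

\begin{proof}
In the first case there are coordinates in which $N=x_1x_2$ and $g(x_1,x_2)=(\zeta x_1,\zeta^{-1}x_2)$. On the chart $x_2=1$ we eliminate $x_1$, and $g$ multiplies each remaining coordinate $y_i/x_2$ by $\zeta$. In the second case we write $q=y_1y_2+q'(y_3,\dots,y_r)$. On the chart $y_2=1$ we eliminate $y_1$, and obtain $X\sim_GV\times\Aff^{r-2}\times R$.
\end{proof}

\begin{lm}\label{lem:odd}
Let $m$ be odd, and let $F\supset k$ be a field.
\begin{enumerate}
\item[(i)] The variety $T_F\times\PP^1$, with $G$ acting on $T$ by translations, is $F$-linearizable.
\item[(ii)] Let $Y$ be an $F$-rational variety with an action of $T_F$ whose restriction to $G$ is faithful. Then $Y\times\PP^1$ is $F$-linearizable as a $G$-variety.
\end{enumerate}
\end{lm}

\begin{proof}
Let $V'$ be the space $K$ with $g$ acting as multiplication by $\zeta^{(m+1)/2}$. The map $z\mapsto z/\bar z$ gives $\PP(V')\sim_GT$, so (i) follows from \eqref{eq:nn2}. By \eqref{eq:nn1} we have $Y\times\PP^1\sim_GY\times T_F$, with the diagonal action. The automorphism $(y,t)\mapsto(t^{-1}y,t)$ transforms this action into one that is trivial on $Y$. Since $Y$ is rational of positive dimension, (ii) follows from (i).
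\end{proof}

Here is the precise form of Theorem A.

\begin{Th}\label{th:cyclic}
Let $m\ge3$, and let $k$ be a global field of characteristic not dividing $m$ that contains $\zeta+\zeta^{-1}$ but not $\zeta$.
\begin{enumerate}
\item[(i)] If $m$ is even and $n\ge3$, then $\Cr_n(k)$ contains infinitely many cyclic stable counter-examples of order $m$, no two of them stably conjugate.
\item[(ii)] If $m$ is odd, $k$ is a number field and $n\ge2$, then $\Cr_n(k)$ contains infinitely many pairwise non-conjugate cyclic counter-examples of order $m$, each of which becomes $k$-linearizable in $\Cr_{n+1}(k)$.
\end{enumerate}
\end{Th}

\begin{proof}
\emph{Step 1. Quadric threefolds.} Choose infinitely many disjoint pairs of finite places of $k$ that split in $K$. Let $q_i$ be a ternary quadratic form over $k$ that is anisotropic exactly at the two places of the $i$th pair, and let $C_i$ be its conic. Consider
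$$
X_i=\{N(x)=q_i(y)\}\subset\PP^4_k,
$$
with $T$, and hence $G$, acting on $x$. At each place $v$, either $a$ is a square or $q_i$ is isotropic. So $X_i$ is $k_v$-linearizable by Lemma \ref{lem:quadric}. In particular $X_i$ has points everywhere locally. By the Hasse--Minkowski theorem it has a $k$-point, and therefore it is $k$-rational. (In \eqref{eq:example} the pair of places is $\{7,13\}$.)

\medskip

\noindent\emph{Step 2. Even $m$.} Let $F\supset k$ be a field over which $N$ and $q_i$ are both anisotropic. We claim that $X_i$ is not stably projectively $F$-linearizable.

The element $g^{m/2}$ acts by $(x,y)\mapsto(-x,y)$. Twisting this involution by the quadratic extension $F((\sqrt s))/F((s))$ gives the quadric threefold
\begin{equation}\label{eq:twist}
sN(x)=q_i(y)
\end{equation}
over $F((s))$. For $x\ne0$ the left side has odd valuation, and for $y\neq0$ the right side has even valuation. So \eqref{eq:twist} has no rational point. Suppose that it is stably birational to the Severi--Brauer variety of an algebra $A$. Then its function field splits $A$, so $A$ is split, and Nishimura's lemma gives a rational point on \eqref{eq:twist}. This contradiction proves the claim.

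Taking $F=k$, we see that $X_i$ is a stable counter-example. Now take $F=k(C_j)$ with $j\ne i$. Both $N$ and $q_i$ remain anisotropic over $F$, whereas $X_j$ is $F$-linearizable by Lemma \ref{lem:quadric}. Hence $X_i$ and $X_j$ define subgroups that are not stably conjugate. The products $X_i\times\PP^{n-3}$ prove (i).

\medskip

From now on $m$ is odd and $k$ is a number field, so $e=2$. For each $n$ we shall exhibit infinitely many smooth projective $k$-rational $T$-varieties of dimension $n$ that are everywhere locally linearizable as $G$-varieties and have the following properties.
\begin{enumerate}
\item[(a)] The fixed locus of $G$ over $K$ consists of two $K$-rational components and one further component $Z_K$, of codimension $2$ and with weights $1,-1$.
\item[(b)] The field $\Phi=K(Z_K)(t)$ is admissible and satisfies the hypothesis of Theorem \ref{th:crit}(ii).
\item[(c)] The fields $\Phi$ attached to different varieties are not $k$-isomorphic.
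\end{enumerate}
This suffices. Indeed, for such an $X$ and its field $\Phi$, the only marked component is $Z_K$. Hence $I_\Phi(X)=\lambda(1,-1)\ne0$, and $X$ is a counter-example by Theorem \ref{th:crit}. Any other variety of the family has no components marked by $\Phi$, so its invariant $I_\Phi$ vanishes for every choice of generator of $G$. The subgroups are thus pairwise non-conjugate. The last assertion of (ii) follows from Lemma \ref{lem:odd}(ii).

\medskip

\noindent\emph{Step 3. The case $n=3$.} We use the quadrics $X_i$. Over $K$ the fixed locus consists of the two points $y=0$, $N(x)=0$, and of the conic $(C_i)_K$ given by $x=0$. This gives (a). The places where $C_i$ has no points split in $K$, so the classes of the conics $(C_i)_K$ in $\Br K$ are nonzero and pairwise distinct. In particular $(C_i)_K\times\PP^1$ is not $K$-rational, which means that $\Phi_i=K(C_i)(t)$ is admissible. This gives (b). Finally, the $k$-conic $C_j$ has a $\Phi_i$-point if and only if $j=i$, which gives (c).

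\medskip

\noindent\emph{Step 4. An auxiliary prime, and the case $n=2$.} Let $M$ be eight times the product of the primes ramified in $K/\QQ$. Let $b$ be one of the infinitely many primes that split completely in $K(\mu_M)$. Then $b$ is unramified in $K$, so it is not a square in $K$. We claim that
\begin{equation}\label{eq:abab}
\text{for every place $v$, one of $a$, $b$, $ab$ is a square in $k_v$.}
\end{equation}
Since $b>0$ and $b\equiv1\pmod M$, the number $b$ is a square at the archimedean places and at those dividing $M$. At the places dividing $b$, the element $a$ is a square. At all other places both $k(\sqrt a)$ and $k(\sqrt b)$ are unramified, and $k_v$ has only one unramified quadratic extension. This proves \eqref{eq:abab}.

Consider the quadric surface
$$
X=\{N(x)=y_1^2-by_2^2\}\subset\PP^3_k .
$$
It contains the point $x=1$, $y=(1,0)$, so it is $k$-rational. If $a$ or $b$ is a square in $k_v$, then Lemma \ref{lem:quadric} applies. If $ab$ is a square, the equation can be written over $k_v$ as $N(x)=N(y)$. Then $(x:y)\mapsto(x/y,[y])$ gives $X\sim_GT\times\PP^1$ over $k_v$, and Lemma \ref{lem:odd}(i) applies.

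Property (a) holds with $Z_K=\operatorname{Spec}K(\sqrt b)$. The field $\Phi=K(\sqrt b)(t)$ has transcendence degree $1$, and its field of constants has degree $2$ over $K$. This gives (b). Different primes $b$ give fields $K(\sqrt b)$ with different ramification over $\QQ$, which gives (c).

\medskip

\noindent\emph{Step 5. The construction for $n\ge4$.} Fix $b$ as in Step 4. The affine quadric surface
\begin{equation}\label{eq:conic}
u_1^2-bu_2^2=s^2-a
\end{equation}
is $k$-rational, since its projective closure is smooth and has the point $u_1=s=1$, $u_2=0$ at infinity. Let $Q$ be a smooth projective model of it on which $s$ defines a morphism to $\PP^1$. Put
$$
R=Q\times\PP^{n-4},\qquad B=\PP^1\times\PP^{n-4}.
$$
The generic fibre of the resulting morphism $R\to B$ is the projective conic $C$ defined by \eqref{eq:conic}. Its Brauer class is $(b,s^2-a)$.

Let $l\ge n$ and $\mathcal L=\mathcal O_B(l,l)$. Fix a point $P\in B(K)$ with $s=\sqrt a$. By Bertini's theorem there is a section $h\in H^0(B,\mathcal L^2)$ with $h(P)\ne0$ whose divisors on $B$ and on $R$ are both smooth. The value $h(P)$ is well defined in $K^*/K^{*2}$. Replacing $h$ by $bh$ if necessary, we may assume that
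\begin{equation}\label{eq:hP}
h(P)\notin bK^{*2}.
\end{equation}
In the bundle of lines in $\mathcal O_R^3\oplus\mathcal L_R^{-1}$, let $X$ be the hypersurface
\begin{equation}\label{eq:bundle}
N(x)=y_1^2-hy_2^2,
\end{equation}
with $T$ acting on $x$. It is projective of dimension $n$. A singular point would satisfy $x=y_1=0$ and $h=dh=0$, so $X$ is smooth. The quadric bundle $X\to R$ has the section $x=1$, $y=(1,0)$, so $X$ is $k$-rational.

We check local linearizability. If $a$ is a square in $k_v$, we apply Lemma \ref{lem:quadric}. Otherwise, by \eqref{eq:abab}, either $b$ is a square, or $b=ac^2$ with $c\in k_v$. In both cases $C$ has a point over $k_v(s)$; in the second case take $u_1=s$, $u_2=1/c$. Thus $X\sim_GY\times\PP^1$ over $k_v$, where $Y$ is the quadric bundle over $B$ given by \eqref{eq:bundle}. The $T$-variety $Y$ is rational for the same reason as $X$. Hence $X$ is $k_v$-linearizable by Lemma \ref{lem:odd}(ii).

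\medskip

\noindent\emph{Step 6. Properties} (a)--(c) \emph{for $n\ge4$.} Over $K$ the fixed locus consists of the two sections $y=0$, $N(x)=0$, each isomorphic to $R_K$, and of $Z_K$, where $Z$ is given by $x=0$. We have $Z=Z'\times_BR$, where $Z'\to B$ is the double cover $y_1^2=hy_2^2$. Both $Z$ and $Z'$ are smooth and geometrically integral, being double covers with smooth nonempty branch divisors. This gives (a).

The variety $Z'$ has dimension $n-3\ge1$. Its canonical bundle is the pullback of the ample bundle $\omega_B\otimes\mathcal L$, so $Z'$ is not uniruled. The field $\Phi=K(Z)(t)$ is the function field of $C\times\PP^1$ over $K(Z')$.

We claim that $C$ has no point over $K(Z')$. The cover $Z'_K\to B_K$ is \'etale at a point $P'$ above $P$. The residue field of $P'$ is $K(\sqrt{h(P)})$, and by \eqref{eq:hP} it does not contain $\sqrt b$. The divisor $s=\sqrt a$ on $Z'_K$ is smooth at $P'$. Let $\Delta$ be its component through $P'$. Then $s^2-a$ vanishes to order one along $\Delta$. Moreover $b$ is not a square in $K(\Delta)$, because the local ring of $\Delta$ at $P'$ is normal. So $(b,s^2-a)$ has a nontrivial residue along $\Delta$, which proves the claim.

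Suppose now that $\Phi=\Phi'(t_1,t_2)$ with $k\subset\Phi'$. Since $K$ is algebraic over $k$, it lies in $\Phi'$. So $\Phi'=K(U)$ for a $K$-variety $U$ of dimension $n-3$. The inclusion $K(Z')\subset\Phi$ gives a dominant rational map $U\times\PP^2\dashrightarrow Z'_K$. As $Z'$ is not uniruled, this map is constant on a general fibre $\PP^2$, that is, $K(Z')\subset\Phi'$. These two fields have the same transcendence degree, and $K(Z')$ is algebraically closed in $\Phi$. Hence $\Phi'=K(Z')$, so $C\times\PP^1$ is rational over $K(Z')$. This contradicts the claim and proves (b).

Finally, the dimension of $H^0(Z_K\times\PP^1,\Omega^{n-3})$ depends only on $\Phi$. It is at least $h^0(B,\omega_B\otimes\mathcal L)$, which tends to infinity with $l$. So (c) holds for a suitable infinite set of values of $l$.
\end{proof}

We turn to Theorem B. The following lemma is known: see \cite{CT} for $p=2$ and \cite{BLP} in general. We include a short proof.

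\begin{lm}\label{lem:multinorm}
Let $L/k$ be a Galois extension of global fields with group $\Pi=(\ZZ/p)^2$ and with cyclic decomposition groups $\Pi_v$. Let $E=L_0\times\dots\times L_p$ be the product of its subextensions of degree $p$. Then $N_{E/k}(E^*)\ne k^*$.
\end{lm}

\begin{proof}
Let $\rec_v\colon k_v^*\to\Pi_v$ be the local reciprocity maps. For each subgroup $H\subset\Pi$ of order $p$ define a continuous homomorphism from the id\`ele group to $H$ by
$$
\rho_H\bigl((c_v)_v\bigr)=\sum_{v:\ \Pi_v=H}\rec_v(c_v).
$$
It is nontrivial by Chebotarev's theorem. The reciprocity law gives $\sum_H\rho_H(c)=0$ for $c\in k^*$. If $c$ is a norm from $L^{H_0}$, with $|H_0|=p$, then $\rec_v(c)\in\Pi_v\cap H_0$ for all $v$. Hence $\rho_H(c)=0$ for $H\ne H_0$, and then also for $H=H_0$. Thus every $\rho_H$ vanishes on $N_{E/k}(E^*)$.

If $N_{E/k}(E^*)=k^*$, then $\rho_H$ is a character of order $p$ of the id\`ele class group. In the corresponding cyclic extension, all places with $\Pi_v\ne H$ split. These places have Dirichlet density $1-(p-1)/p^2>1/p$, contradicting Chebotarev's theorem.
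\end{proof}

Theorem B follows from the next statement on taking $\Omega=G$.

\begin{Th}\label{th:all}
Let $k$ be a global field and $G$ a finite group. Assume one of the following.
\begin{enumerate}
\item[(i)] $G$ acts faithfully on a set $\Omega$ with $d\geq 2$ elements, some $\gamma\in G$ of prime order $p$ has no fixed point in $\Omega$, and $n\ge d+p^2+p-1$.
\item[(ii)] $|G|=2$ and $n\ge3$.
\end{enumerate}
Then $\Cr_n(k)$ contains infinitely many stable counter-examples isomorphic to $G$, no two of them stably conjugate.
\end{Th}

\begin{proof}
It suffices to treat the least value of $n$, since we can then multiply by projective spaces. In case (ii) put $p=2$. Let $L/k$ be as in Lemma \ref{lem:multinorm}. In each case we construct a stable counter-example $X_L$ that is also $L$-linearizable.

\medskip

\noindent\emph{Step 1. Case} (i). Let $X_L\subset\Gm^\Omega\times R_{E/k}\Gm$ be the torus
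$$
\Bigl(\prod_{\omega\in\Omega}x_\omega\Bigr)N_{E/k}(z)=1,
$$
with $G$ permuting the $x_\omega$. The action is faithful, and $\dim X_L=d+p^2+p-1$. Eliminating one of the $x_\omega$ shows that $X_L$ is $k$-rational.

Let $F=k_v$ or $F=L$. Then some $L_i\otimes_kF$ is split; for $F=k_v$ this is because $\Pi_v$ is cyclic. Over $F$ we can therefore eliminate a coordinate of $z$ instead. This shows that $X_L$ is $G$-birational over $F$ to the sum of the permutation representation $F^\Omega$ and a trivial representation.

Now twist $X_L$ by an isomorphism $\Gal(L_0/k)\to\langle\gamma\rangle$. All orbits of $\gamma$ in $\Omega$ have length $p$, so the twist is the norm one torus $S$ of the \'etale algebra $L_0^{d/p}\times E$. As $L_0$ is already a factor of $E$, Hilbert's Theorem 90 gives
$$
H^1(k,S)=k^*/N_{E/k}(E^*),\qquad H^1(k_v,S)=0\quad\text{for all }v.
$$
The first group is nonzero by Lemma \ref{lem:multinorm}, so $S$ is not stably $k$-rational. Since $S$ has a smooth $k$-point, $X_L$ is not stably projectively $k$-linearizable.

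\medskip

\noindent\emph{Step 2. Case} (ii). Following \cite{Ku3}, let $X_L=(R_{L/k}\Gm)/\Gm$, an open subset of $\PP^3_k$, with $G$ acting by inversion. Its character lattice is the augmentation ideal of $\ZZ[\Pi]$. Twist $X_L$ by a separable quadratic extension not contained in $L$. We get a torus with the same lattice, on which the Galois group now acts through $\Pi\times\{\pm1\}$. Such a torus is not stably rational \cite{Ku1}, \cite[Example~3.7]{Ku2}. This is a property of the lattice and holds in every characteristic. Hence $X_L$ is not stably projectively $k$-linearizable.

For $F=k_v$ or $F=L$ we have $L\otimes_kF\cong A\times A$ with $A$ a quadratic \'etale $F$-algebra. The map $(z_1,z_2)\mapsto(z_1/z_2,[z_2])$ is an isomorphism of tori
$$
(X_L)_F\cong R_{A/F}\Gm\times(R_{A/F}\Gm)/\Gm .
$$
The second factor is open in $\PP(A)$, and inversion on it is induced by the conjugation of $A$, which is linear. On the first factor, the substitution $u=1/(1+z)$ transforms inversion into $u\mapsto1-u$. This affine involution of $A$ is induced by a linear involution of $A\oplus F$. By \eqref{eq:nn1} and \eqref{eq:nn2},
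$$
(X_L)_F\sim_G\PP(A\oplus F)\times\PP(A)\sim_G\PP^2\times\PP(A)\sim_G\Aff^1\times A .
$$
So $X_L$ is $F$-linearizable, whatever the characteristic.

\medskip

\noindent\emph{Step 3. Infinitely many classes.} Let $L$ and $L'$ be linearly disjoint extensions as in Lemma \ref{lem:multinorm}. Then $LL'/L$ is again such an extension, and $X_{L'}\times_kL$ is the variety attached to it. Therefore $X_{L'}$ is not stably projectively $L$-linearizable, while $X_L$ is $L$-linearizable. So the two subgroups are not stably conjugate. By Section \ref{sec:prelim} there are infinitely many pairwise linearly disjoint choices of $L$.
\end{proof}

\section{Proof of Theorem \ref{th:crit}}\label{sec:crit}

\noindent\emph{Proof of} (i). By weak factorization it suffices to compare $X$ with its blowup $X'$ along a smooth $G$-stable closed $k$-subscheme $W$, all of whose components have codimension at least $2$.

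A component of $X_K^G$ not contained in $W_K$ has the same function field and the same weights as its strict transform. So the two contribute equally.

Let $P$ be a component of $W_K^G$. Decompose the normal bundle of $W_K$, restricted to $P$, as $\bigoplus_j\mathcal N_j$, where $g$ acts on $\mathcal N_j$ by $\zeta^j$. The fixed locus of the exceptional divisor above $P$ is the disjoint union of the $\PP(\mathcal N_j)$. Along $\PP(\mathcal N_j)$ the element $g$ acts by $\zeta^j$ on the normal bundle of the exceptional divisor. Hence the remaining components of $(X'_K)^G$ are the nonempty $\PP(\mathcal N_j)$ with $j\ne0$. The remaining components of $X_K^G$ are those $P$ for which $\mathcal N_0=0$.

Let $c\ge2$ be the codimension of $P$ in $X_K$. Each of the components just described, whether it is $P$ itself or some $\PP(\mathcal N_j)$, is marked if and only if $K(P)(t_1,\dots,t_{c-1})\cong\Phi$. By admissibility this forces $c=2$. So we need only consider those $P$ for which $c=2$ and $K(P)(t)\cong\Phi$. Such a $P$ is a component of $W_K$. Let $\zeta^i,\zeta^j$ be the eigenvalues of $g$ on its normal bundle. Since $G$ acts faithfully on the tangent space at a fixed point, $i$ and $j$ generate $\ZZ/m$. Up to interchanging $i$ and $j$, there are three cases.

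\smallskip

\emph{Case 1: $i,j$ are nonzero and distinct.} The component $P$ is replaced by two copies of itself, with weights $(i,j-i)$ and $(j,i-j)$. Put $\alpha=\zeta^i$ and $\beta=\zeta^j$. Then
$$
\lambda(i,j-i)+\lambda(j,i-j)
=\frac{\alpha}{(1-\alpha)(\alpha-\beta)}-\frac{\beta}{(1-\beta)(\alpha-\beta)}
=\lambda(i,j),
$$
so the sum is unchanged.

\smallskip

\emph{Case 2: $i=j$.} The component $P$ is replaced by a divisor of weight $i$. Both contribute $\lambda(i,i)$.

\smallskip

\emph{Case 3: $j=0$.} Then $i\in(\ZZ/m)^*$, and $P$ is not a component of $X_K^G$. One new component appears, with weights $(i,-i)$. The sum increases by $\lambda(i,-i)\in\Lambda$.

\smallskip

This finishes the proof if $e=1$. If $e=2$, let $\sigma$ be the nontrivial element of $\Gal(K/k)$, so that $\sigma(\zeta)=\zeta^{-1}$. It acts on $X_K$ by a $k$-automorphism that commutes with $G$ and preserves $W_K$. If $P$ is as in Case 3, then so is $\sigma P$, because the two function fields are $k$-isomorphic. The pair $(i,0)$ is replaced by $(-i,0)$. As $i\ne-i$, we have $\sigma P\ne P$. Thus the subvarieties in Case 3 come in pairs, and each pair increases the sum by $2\lambda(i,-i)\in2\Lambda$.

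\medskip

\noindent\emph{Proof of} (ii). By (i) we may assume that $X=\PP^n_k$. Lift $g$ to a matrix. Its $m$th power is a scalar, so it is semisimple and each eigenvalue $\theta$ satisfies $\theta^m\in K^*$. By Kummer theory $[K(\theta):K]$ divides $m$ and is therefore odd. Every component of $X_K^G$ is a projective space over such a field $K(\theta)$. So no component is marked.

\medskip

\noindent\emph{Proof of} (iii). The group $\Gal(\QQ(\zeta)/\QQ)$ permutes the generators $\lambda(i,-i)$ of $\Lambda$ transitively. If one of them lay in $2\Lambda$, we would have $\Lambda=2\Lambda$. This is impossible for a nonzero finitely generated torsion-free abelian group. \qed

\section{Fields containing the roots of unity}\label{sec:roots}

If $\zeta\in k$, the rotations of quadrics used for Theorem A are linearizable. Other constructions still give counter-examples of almost every order in dimension at most four.

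\begin{Prop}\label{prop:roots}
Let $k$ be a number field containing a primitive $m$th root of unity $\zeta$.
\begin{enumerate}
\item[(i)] If $m$ is even, then $\Cr_n(k)$ contains a cyclic stable counter-example of order $m$ for every $n\ge4$.
\item[(ii)] If $m\ge7$ is odd, then at least one of $\Cr_3(k)$ and $\Cr_4(k)$ contains a cyclic counter-example of order $m$.
\end{enumerate}
\end{Prop}

Part (ii) uses a stably rational irrational variety, as in Popov's construction of non-linearizable tori \cite{Po}. It also needs the following lemma. The lemma corresponds to the nonvanishing of the symbol $[1,0]+[-1,0]$, recorded for small $m$ in \cite[Section~2]{HKT}.

\begin{lm}\label{lem:one}
If $m\ge7$ is odd, then $1\notin\Lambda$.
\end{lm}

\begin{proof}
Identify $\zeta$ with $\exp(2\pi\sqrt{-1}/m)$. Then
$$
\lambda(i,-i)=\frac1{4\sin^2(\pi i/m)}=\frac{m^2}{4\pi^2}\sum_{r\in\ZZ,\ r\equiv i\ (m)}\frac1{r^2}.
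$$
For every even Dirichlet character $\chi$ modulo $m$ we get
$$
\sum_{i\in(\ZZ/m)^*/\pm1}\chi(i)\lambda(i,-i)=\frac{m^2}{4\pi^2}L(2,\chi)\ne0 .
$$
So the numbers $\lambda(i,-i)$, $i\in(\ZZ/m)^*/\pm1$, form a normal basis of $\QQ(\zeta+\zeta^{-1})$ over $\QQ$. Hence $\Lambda\cap\QQ$ is generated by their sum. This sum equals
$$
\frac{m^2}{24}\prod_{p\mid m}(1-p^{-2})>\frac{m^2}{24}\cdot\frac8{\pi^2}>1,
$$
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:roots}]
(i) Choose any quadratic extension of $k$, with norm form $N$, and construct the quadric $X_1$ as in Step 1 of the proof of Theorem \ref{th:cyclic}. Let $g$ act on $X_1$ by $(x,y)\mapsto(-x,y)$ and on $\Aff^1$ by $\zeta$. The proof of Lemma \ref{lem:quadric}, with $-1$ in place of $\zeta$, shows that $X_1$ is $G$-birational to a linear representation over every $k_v$. Hence $X_1\times\Aff^1$ is everywhere locally linearizable. Its twist by $k((s^{1/m}))/k((s))$ is the product of \eqref{eq:twist} and a line. We have seen that this is not stably birational to a Severi--Brauer variety. So $X_1\times\Aff^1\times\PP^{n-4}$ is a stable counter-example.

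(ii) Let $f\in k[x]$ be an irreducible cubic with non-square discriminant $\delta$, and let $S$ be a smooth projective model of the surface $y^2-\delta z^2=f(x)$. Then $S$ is not $k$-rational \cite{BCTSSD}, while $S\times\PP^2$ is $k$-rational \cite{SB}. By \cite[Theorem~1.3 and Section~4]{Ku2}, one can choose $f$ so that $S$ is $k_v$-rational for all $v$.

Put $D=S$ if $S\times\PP^1$ is $k$-rational, and $D=S\times\PP^1$ otherwise. In either case $D$ is not $k$-rational and $X=D\times\PP^1$ is $k$-rational. Let $g$ act on $X$ through multiplication by $\zeta$ on the last factor. Since $D$ is rational over each $k_v$, this action is everywhere locally linearizable.

The field $\Phi=k(D)$ is admissible. Indeed, if $\Phi=\Phi'(t_1,t_2)$, then $\Phi'$ is a subfield of the rational field $k(X)$ of transcendence degree at most one. By L\"uroth's theorem $\Phi'$, and hence $D$, would be $k$-rational. The fixed locus of $X$ consists of two copies of $D$, with weights $1$ and $-1$. Therefore
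$$
I_\Phi(X)=\lambda(1,1)+\lambda(-1,-1)=1-2\lambda(1,-1).
$$
This is nonzero in $\QQ(\zeta)/\Lambda$ by Lemma \ref{lem:one}, and Theorem \ref{th:crit} applies.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

\begin{Rk}
Theorem A covers all dimensions $n\ge3$ under a hypothesis on the field, and Theorem B covers all global fields in large dimension. We do not have a statement that does both. For given $k$ and $m$, the finitely many dimensions below the bound of Theorem B are settled only in the cases of Theorem \ref{th:cyclic} and Proposition \ref{prop:roots}. The restriction to number fields in Theorem \ref{th:cyclic}(ii) comes mainly from the use of weak factorization.
\end{Rk}

\begin{Qu}
For which global fields $k$ and which pairs $(m,n)$ does $\Cr_n(k)$ contain a cyclic counter-example of order $m$? In particular, is there one of order $3$ in $\Cr_3(\QQ(\sqrt{-3}))$?
\end{Qu}

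\begin{Rk}
The dimension obtained in Proposition \ref{prop:roots}(ii) is $3$ if $S\times\PP^1$ is $k$-rational, and $4$ otherwise. We have not decided this alternative; see \cite[Section~4]{TZ} for the problem of levels of stable rationality.
\end{Rk}

\end{document}
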